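# The q-log-convexity of the Baxter polynomials by summation by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Mao proved that the Baxter polynomials are $q$-log-convex, using Pfaffians and Schur positivity. We give a one-page proof that uses only the factorization of $A^3\pm C^3$ and one summation by parts. The proof extends to Hoggatt polynomials of every real order $d\ge1$. With one more lemma it gives the strong $q$-log-convexity theorem of Chern and Shi. We also give a short separate proof of Liu and Mao's Schur positivity theorem.

## 1. Introduction

The Baxter polynomials are
$$
B_n(q)=\sum_{k=0}^n B(n,k)\,q^k,\qquad
B(n,k)=\frac{\binom nk\binom{n+1}k\binom{n+2}k}{\binom{k+1}k\binom{k+2}k}.
$$
Their values at $q=1$ count Baxter permutations [4]. Liu and Mao [7, Theorem 5.1] proved that they are $q$-log-convex in the sense of Liu and Wang [6].

**Theorem 1.** *For every $n\ge1$, the polynomial $B_{n-1}(q)B_{n+1}(q)-B_n(q)^2$ has nonnegative coefficients.*

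The Baxter polynomials belong to a family. For real $d>0$, put $f(0)=0$ and $f(k)=\Gamma(k+d)/\Gamma(k)$ for $k\ge1$. For integer $d$ this is $f(k)=k(k+1)\cdots(k+d-1)$. Define
$$
w_k=\frac1{f(1)f(2)\cdots f(k)},\qquad
H_n(q)=\sum_{k=0}^n\frac{w_kw_{n-k}}{w_n}\,q^k. \tag{1}
$$
Here $w_0=1$, and we set $w_k=0$ whenever $k$ is not a nonnegative integer. For integer $d$, the $H_n$ are the $d$-Hoggatt polynomials, in the form given by Cigler [5]. For $d=3$ we have $1/w_k=k!\,(k+1)!\,(k+2)!/2$, so $H_n=B_n$.

### Previous results

- Chen, Wang and Yang [2] settled the Narayana case $d=2$ using Schur positivity. Zhu [13] gave another proof. Mao and Shi [10] posed the problem for $d\ge3$.
- Liu and Mao [7] deduce Theorem 1 from a Schur positivity theorem. Their proof uses the Pfaffian minor summation formula, three Pfaffian evaluations and a reduction of Littlewood–Richardson coefficients. It occupies three sections and two appendices.
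- Chern and Shi [3] proved the strongest result I know of, strong $q$-log-convexity for every integer $d\ge1$ (Theorem 3 below). Their proof also rests on Schur positivity, established by induction for an auxiliary family of sums of products of skew Schur functions.
- Liu and Pei [8] give a short Cauchy–Schwarz proof that the Hoggatt triangles preserve log-convexity of numerical sequences, and credit earlier proofs to [3] and Zeng [12]. This gives $H_{n-1}(q)H_{n+1}(q)\ge H_n(q)^2$ for each real $q\ge0$, but it does not compare coefficients.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. That section is complete in itself. It uses no symmetric functions, no determinants, no induction and no quoted theorem. It also expresses each coefficient as an explicit sum of nonnegative terms.

Sections 3–5 prove three complements, none of which is needed for Theorem 1.

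**Theorem 2.** *Let $d>0$ be real and $n\ge1$. The coefficients of $H_{n-1}H_{n+1}-H_n^2$ are all nonnegative if $d\ge1$, and all nonpositive if $d\le1$.*

To my knowledge, Theorem 2 is new for noninteger $d$.

**Theorem 3** (Chern–Shi). *Let $d\ge1$ be an integer and $m\ge n\ge1$. Then $H_{m+1}H_{n-1}-H_mH_n$ has nonnegative coefficients.*

Our proof of Theorem 3 is elementary. The third complement, Theorem 4, is Liu and Mao's Schur positivity theorem together with their explicit expansion. For Theorems 3 and 4 only the proofs are new.

## 2. Proof of Theorem 1

In this section $f(k)=k(k+1)(k+2)$. For integers $r\ge0$ and $t$, put
$$
u_r(t)=w_{(r+t)/2}\,w_{(r-t)/2},
$$
$$
S_r(t)=u_r(t-1)+u_r(t+1),\qquad D_r(t)=u_r(t-1)-u_r(t+1).
$$
These functions of $t$ have finite support. The functions $u_r$ and $S_r$ are even, and $D_r$ is odd. Unrestricted sums run over all integers.

**Lemma A.** *For every integer $t\ge0$ we have $3t\,S_r(t)\ge(r+3)D_r(t)\ge0$.*

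*Proof.* Put $a=(r+1+t)/2$ and $c=(r+1-t)/2$. Then $u_r(t-1)=w_{a-1}w_c$ and $u_r(t+1)=w_aw_{c-1}$. Both vanish unless $a\ge c\ge0$ are integers. In that case the relation $w_{k-1}=f(k)w_k$, valid for $k\ge0$, gives
$$
S_r(t)=w_aw_c\bigl(f(a)+f(c)\bigr),\qquad
D_r(t)=w_aw_c\bigl(f(a)-f(c)\bigr)\ge0. \tag{2}
$$
Let $A=a+1$ and $C=c+1$, so that $A+C=r+3$ and $A-C=t$. Since $f(a)=A^3-A$ and $f(c)=C^3-C$,
$$
\begin{aligned}
f(a)+f(c)&=(r+3)(A^2-AC+C^2-1),\\
f(a)-f(c)&=t\,(A^2+AC+C^2-1).
\end{aligned}
$$
Therefore
$$
3t\,S_r(t)-(r+3)D_r(t)=2(r+3)(t^3-t)\,w_aw_c\ge0. \tag{3}
$$
This proves the lemma. ∎

*Proof of Theorem 1.* Let $m,n,r,s\ge0$ with $m+n=r+s$. By (1), the number $w_mw_n\,[q^r]B_mB_n$ is the sum of $w_aw_bw_cw_e$ over all nonnegative integer arrays $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ with row sums $m,n$ and column sums $r,s$. Group the four factors by columns instead of rows. If $t=a-c$, then $b-e=m-n-t$, so
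$$
w_mw_n\,[q^r]B_mB_n=\sum_t u_r(t)\,u_s(m-n-t). \tag{4}
$$

Now fix $n\ge1$ and $0\le r\le2n$, let $s=2n-r$, and put
$$
Q=\sum_t u_r(t)u_s(t),\qquad
P=\sum_t u_r(t+1)u_s(t-1)=\sum_t u_r(t-1)u_s(t+1).
$$
The two expressions for $P$ agree under $t\mapsto-t$. Apply (4) to $B_n^2$ and to $B_{n+1}B_{n-1}$. Since $w_n^2/(w_{n-1}w_{n+1})=f(n+1)/f(n)=(n+3)/n$, we get
$$
[q^r]\bigl(B_{n-1}B_{n+1}-B_n^2\bigr)=\frac{(n+3)P-nQ}{n\,w_n^2}. \tag{5}
$$

Expanding the product gives
$$
\sum_t D_r(t)D_s(t)=2(Q-P). \tag{6}
$$
Summation by parts gives
$$
\begin{aligned}
&\sum_t t\,\bigl(S_r(t)D_s(t)+D_r(t)S_s(t)\bigr)\\
&\qquad=2\sum_t t\,\bigl(u_r(t-1)u_s(t-1)-u_r(t+1)u_s(t+1)\bigr)=4Q.
\end{aligned}\tag{7}
$$
By Lemma A, applied to $r$ and to $s$,
$$
3t\,\bigl(S_r(t)D_s(t)+D_r(t)S_s(t)\bigr)\ge(2n+6)\,D_r(t)D_s(t)
$$
for $t\ge0$. Both sides are even in $t$, so this holds for all $t$. Summing over $t$ gives $12Q\ge4(n+3)(Q-P)$, that is, $(n+3)P\ge nQ$. By (5), the theorem follows. ∎

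**Remark.** Keeping the remainder in (3), where $w_aw_c=u_{r+1}(t)$, shows that the coefficient (5) equals
$$
\frac1{n\,w_n^2}\sum_{t\ge2}(t^3-t)\Bigl((r+3)\,u_{r+1}(t)D_s(t)+(s+3)\,u_{s+1}(t)D_r(t)\Bigr).
$$
For $n=2$ this gives $B_1B_3-B_2^2=3q+2q^2+3q^3$.

## 3. Real order: proof of Theorem 2

Define $u_r,S_r,D_r,P,Q$ as before, using the weights (1) for the given $d$. Equations (2), (4), (6) and (7) hold unchanged, with $H$ in place of $B$. Equation (5) holds with $d$ in place of $3$.

Put $E_r(t)=d\,t\,S_r(t)-(r+d)D_r(t)$. These equations give
$$
[q^r]\bigl(H_{n-1}H_{n+1}-H_n^2\bigr)
=\frac1{2n\,w_n^2}\sum_{t\ge1}\bigl(E_r(t)D_s(t)+D_r(t)E_s(t)\bigr).
$$
Let $a>c\ge0$ be integers with $a-c=t$ and $a+c=r+1$. By (2), it suffices to show that
$$
\varepsilon=d\,t\,\bigl(f(a)+f(c)\bigr)-(r+d)\bigl(f(a)-f(c)\bigr)
$$
is $d-1$ times a nonnegative number.

If $c=0$, then $\varepsilon=(d-1)(a-1)f(a)$. Suppose $c\ge1$. For $i\ge1$, the relation $i\,f(i+1)=(i+d)f(i)$ gives
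$$
v_i:=\frac1{f(i)}-\frac1{f(i+1)}=\frac d{(i+d)f(i)},
\qquad
\frac i{f(i)}-\frac{i+1}{f(i+1)}=\frac{d-1}d\,i\,v_i.
$$
Telescoping both identities, we obtain
$$
(d-1)\sum_{i=c}^{a-1}(r-2i)\,v_i
=\frac{dt-r-d}{f(c)}+\frac{dt+r+d}{f(a)}
=\frac{\varepsilon}{f(a)f(c)}.
$$
The sequence $v_i$ decreases, so pairing $i$ with $r-i$ shows that the sum is nonnegative. ∎

**Remark.** The quantity $dt/(r+d)$, which we have compared with $D_r(t)/S_r(t)$, is the first convergent of Ramanujan's continued fraction for this ratio of gamma products [1, Chapter 12, Entry 33]. We do not use this fact.

## 4. Strong q-log-convexity: proof of Theorem 3

Now $d$ is a positive integer, so $f$ is a polynomial. For real $t$ with $1\le t\le r+1$, put
$$
K_r(t)=t\,\frac{f(a)+f(c)}{f(a)-f(c)},\qquad
a=\frac{r+1+t}2,\quad c=\frac{r+1-t}2.
$$
By (2), $t\,S_r(t)=K_r(t)D_r(t)$ for every integer $t$ in this range.

**Lemma B.** *If $1\le t\le r+1$, $1\le t'\le s+1$ and $1\le T\le t+t'-1$, then*
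$$
K_{r+s}(T)+1\le K_r(t)+K_s(t').
$$

*Proof.* For real $j,c\ge0$, let
$$
g_d(j,c)=\frac{(j+1)f(c)}{f(c+j+1)-f(c)}.
$$
Then $K_r(t)=t+2g_d\bigl(t-1,(r+1-t)/2\bigr)$. Directly from the definition,
$$
g_d(0,c)=\frac cd,\qquad g_1=c,\qquad
g_{d+1}=\frac{(c+d)\,g_d}{g_d+c+d+j+1}. \tag{8}
$$
We prove three facts by induction on $d$. Each is trivial for $d=1$.

(i) *$K_r(t)$ is nondecreasing in $t$.* By (8), passing from $d$ to $d+1$ replaces $K$ by
$$
M-\frac{M^2-t^2}{K+M},\qquad M=r+1+2d>t.
$$
This expression increases with both $K$ and $t$.

(ii) *$g_d$ is convex in $j$, and its derivative in $j$ lies in $[-1,0]$.* Let $Z$ be the last denominator in (8). Differentiating in $j$ gives
$$
-g_{d+1}'=\frac{(c+d)Y}{Z^2},\qquad Y=g_d-(c+d+j+1)\,g_d'.
$$
By induction, $0\le Y\le Z$, the function $Y$ is nonincreasing, and $Z\ge c+d$ is nondecreasing. So $-g_{d+1}'$ is nonincreasing and lies in $[0,1]$.

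(iii) *$g_d(\lambda j,\lambda c)\le\lambda g_d(j,c)$ for $\lambda\ge1$.* Write $g=g_d(j,c)$. The last expression in (8) increases with $g_d$, so by induction
$$
g_{d+1}(\lambda j,\lambda c)\le\lambda g\cdot\frac{\lambda c+d}{\lambda(g+c+j)+d+1}.
$$
By (ii) we have $g+j\ge c/d$, which says that the fraction is nonincreasing in $\lambda$. Replacing the fraction by its value at $\lambda=1$ proves (iii).

For $c,c'>0$ and $C=c+c'$, facts (ii) and (iii) give
$$
g_d(j+j',C)\le\frac cC\,g_d\Bigl(\frac{Cj}c,C\Bigr)+\frac{c'}C\,g_d\Bigl(\frac{Cj'}{c'},C\Bigr)
\le g_d(j,c)+g_d(j',c').
$$
By continuity, the inequality between the outer terms holds for all $c,c'\ge0$. Take $j=t-1$, $c=(r+1-t)/2$, $j'=t'-1$ and $c'=(s+1-t')/2$. This gives the lemma for $T=t+t'-1$, and (i) gives it for smaller $T$. ∎

*Proof of Theorem 3.* Let $r,s\ge0$ with $r+s=m+n$. Put $T=m-n+1$ and
$$
\rho_\pm=\sum_{i+j=T\pm1}u_r(i)u_s(j).
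$$
By (4), we must show that $f(m+1)\rho_+\ge f(n)\rho_-$. Since $K_{r+s}(T)=T\,\frac{f(m+1)+f(n)}{f(m+1)-f(n)}$, this is equivalent to
$$
T(\rho_-+\rho_+)-K_{r+s}(T)(\rho_--\rho_+)\ge0. \tag{9}
$$

We use the standard device for multiplying symmetric unimodal polynomials (see [11]). Let $\Delta$ be the set of integer pairs $(t,t')$ with
$$
1\le t\le r+1,\qquad 1\le t'\le s+1,\qquad |t-t'|<T<t+t'.
$$
For $t\ge1$ with $t\equiv r+1\pmod2$, telescoping gives
$$
u_s(T-t)-u_s(T+t)=\sum_{|T-t|<t'<T+t}D_s(t').
$$
Hence, if $\phi(t)$ is either of the odd functions $D_r(t)$ and $t\,S_r(t)$,
$$
\sum_t\phi(t)\,u_s(T-t)=\sum_\Delta\phi(t)D_s(t'). \tag{10}
$$
The first choice of $\phi$ gives
$$
\rho_--\rho_+=\sum_\Delta D_r(t)D_s(t').
$$
For the second choice, the left side of (10) is
$$
\sum_{i+j=T-1}(i+1)\,u_r(i)u_s(j)+\sum_{i+j=T+1}(i-1)\,u_r(i)u_s(j).
$$
Adding the same identity with $r$ and $s$ interchanged, we get
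$$
(T+1)\rho_-+(T-1)\rho_+=\sum_\Delta\bigl(K_r(t)+K_s(t')\bigr)D_r(t)D_s(t').
$$
So the left side of (9) equals
$$
\sum_\Delta\bigl(K_r(t)+K_s(t')-1-K_{r+s}(T)\bigr)D_r(t)D_s(t').
$$
Every term is nonnegative by Lemma B and (2). ∎

## 5. The Schur positivity theorem

For an integer vector $\lambda$, put $s_\lambda=\det(h_{\lambda_i-i+j})$, where $h_k$ is the complete symmetric function and $h_k=0$ for $k<0$. By the Jacobi–Trudi formula [9, I.3], this is the Schur function when $\lambda$ is a partition. It is zero when the last entry of $\lambda$ is negative. Let
$$
\begin{aligned}
U_k&=s_{(k,k,k)},\qquad V_k=s_{(k,k,k-1)}+s_{(k,k-1,k-1)},\\
W_k&=s_{(k,k,k-2)}+s_{(k,k-1,k-1)}+2s_{(k,k-1,k-2)}\\
&\quad+2s_{(k-1,k-1,k-1)}+s_{(k,k-2,k-2)}+s_{(k-1,k-1,k-2)},\\
G_r&=\sum_{k+l=r}\bigl(W_kU_l-V_kV_l\bigr).
\end{aligned}
$$
Conjugating all partitions turns $G_r$ into the function $\sum_kF(r,k)$ of [7]. Thus [7, Theorem 5.2] says that $G_r$ is Schur positive.

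**Theorem 4** (Liu–Mao). *For $r\ge1$,*
$$
G_r=\sum_{0\le i\le j\le(r-1)/2}\bigl(s_{(r-i,\tau)}+2s_{(r-1-i,\tau)}+s_{(r-2-i,\tau)}\bigr),
$$
*where $\tau=(r-1-j,\,r-1-j,\,j,\,j,\,i)$ and the third term is omitted when $i=j$. In particular, $G_r$ is Schur positive.*

*Proof.* **Step 1: a linear map.** Take variables $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$. Let $L$ be the linear map that sends the Laurent monomial with exponents $(a_1,\dots,a_6)$ to $h_{a_1}\cdots h_{a_6}$. Put
$$
\delta(x)=\prod_{i<j}\Bigl(1-\frac{x_i}{x_j}\Bigr),\qquad
\Pi=\prod_{i,j}\Bigl(1-\frac{x_i}{y_j}\Bigr),\qquad
\langle R\rangle=L\bigl(R\,\delta(x)\delta(y)\bigr).
$$
For weakly decreasing $\mu\in\mathbb Z^3$, let $\chi_\mu(x)=\det(x_j^{\mu_i+3-i})/\det(x_j^{3-i})$ be the Schur Laurent polynomial. The Vandermonde formula gives
$$
x^\mu\delta(x)=\det\bigl(x_i^{\mu_i-i+j}\bigr),\qquad
\chi_\mu(x)\delta(x)=\det\bigl(x_{4-j}^{\mu_i-i+j}\bigr).
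$$
Corresponding terms of these determinants differ by a permutation of the $x_i$, which affects neither $L$ nor $\Pi$. So we may replace $\chi_\mu(x)\chi_\nu(y)$ by $x^\mu y^\nu$ in the two brackets below. Since $\delta(x)\delta(y)\Pi$ is the six-variable version of $\delta$, we obtain
$$
\langle\chi_\mu(x)\chi_\nu(y)\rangle=s_\mu s_\nu,\qquad
\langle\chi_\mu(x)\chi_\nu(y)\,\Pi\rangle=s_{(\mu,\nu)}. \tag{11}
$$

Let $\xi=x_1x_2x_3$, $\eta=y_1y_2y_3$ and $b(x)=(e_1(x)+e_2(x))/\xi$. By Pieri's rule, $\xi^k$, $\xi^kb(x)$ and $\xi^kb(x)^2$ are the sums defining $U_k$, $V_k$ and $W_k$, with $\chi$ in place of $s$. The bracket is invariant under $x\leftrightarrow y$, so (11) gives
$$
2G_r=\sum_{k+l=r}\bigl\langle\xi^k\eta^l\,(b(x)-b(y))^2\bigr\rangle. \tag{12}
$$
Here $k,l$ range over all integers. Every sum of this kind is finite, because $L$ kills monomials with a negative exponent.

**Step 2: a kernel.** Let $p_x(z)=\prod_i(1-x_iz)$, and define
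$$
\Psi=\sum_{n\ge0}h_n(1/y)\bigl(h_{n+1}(x)+2h_n(x)+h_{n-1}(x)\bigr),
\qquad \Phi=\eta^2\,\Pi\,\Psi.
$$
Expansion at $z=\infty$ shows that $h_n(1/y)=-\eta\sum_j\operatorname{Res}_{z=1/y_j}z^{n+2}/p_y(z)$ for $n\ge-1$. Summing over these $n$ gives
$$
\Psi=-\eta\sum_j\operatorname*{Res}_{z=1/y_j}\frac{z(1+z)^2}{p_x(z)\,p_y(z)}. \tag{13}
$$
We need three properties of $\Phi$.

(a) *$\Phi$ is a Laurent polynomial.* We have $\Pi=\prod_jp_x(1/y_j)$. By (13), the product $\Phi\prod_{i<j}(y_i-y_j)$ is therefore a Laurent polynomial. It is alternating in $y$, hence divisible by $\prod_{i<j}(y_i-y_j)$.

(b) *$\Phi$ is invariant under $x\leftrightarrow y$.* The six residues of the rational function in (13) sum to zero. So $\Psi/\eta$ changes sign under the interchange, as does $\eta^3\Pi=\prod_{i,j}(y_j-x_i)$.

(c) *$\Phi\equiv\eta^3(b(x)-b(y))^2$ modulo $\xi-\eta$.* It suffices to check equality at a generic point with $\xi=\eta$. There we can write $p_x(z)-p_y(z)=z(\alpha z+\beta)$, and setting $z=-1$ gives $\alpha-\beta=\eta\,(b(x)-b(y))$. At the roots of $p_y$ we may replace $p_x(z)$ by $z(\alpha z+\beta)$. This gives $\Pi=\eta^{-2}\prod_j(\alpha+\beta y_j)$ and, by (13) and the residue theorem,
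$$
\Psi=\eta\operatorname*{Res}_{z=-\beta/\alpha}\frac{(1+z)^2}{(\alpha z+\beta)\,p_y(z)}
=\frac{\eta\,(\alpha-\beta)^2}{\prod_j(\alpha+\beta y_j)}.
$$
Hence $\Phi=\eta(\alpha-\beta)^2$, which proves (c).

**Step 3: the expansion.** Put $\Theta_{k,l}=\langle\xi^k\eta^l\Phi\rangle$. Multiples of $\xi-\eta$ telescope to zero in a sum such as (12). So (c) and (b) give
$$
2G_r=\sum_{k+l=r-3}\Theta_{k,l},\qquad \Theta_{k,l}=\Theta_{l,k}.
$$
Write $j=l+2$. We have $\xi^kh_m(x)=\chi_{(k+m,k,k)}(x)$ and $\eta^jh_n(1/y)=\chi_{(j,j,j-n)}(y)$ for $m,n\ge0$. By (11),
$$
\Theta_{k,l}=\sum_{\substack{m,n\ge0\\|m-n|\le1}}\bigl(2-|m-n|\bigr)\,s_{(k+m,\,k,\,k,\,j,\,j,\,j-n)}.
$$
Termwise evaluation is valid because, for large $n$, all monomials have negative total degree in $y$ and are killed by $L$.

If $k=l$, rows 3 and 5 of each determinant coincide. If $k=l+1$, rows 3 and 4 coincide. So $\Theta_{k,l}=0$ in both cases, and $G_r$ is the sum of the $\Theta_{k,l}$ with $k+l=r-3$ and $k\ge j$. Substituting $k=r-1-j$ and $i=j-n$, and dropping the zero terms with $i<0$, gives the stated expansion. ∎
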